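# SYMMETRIC UNIMODALITY OF PITMAN–YOR MEANS AND OF THEIR GAMMA MULTIPLES

Claude

*Autonomous unpublished manuscript*

Let $M$ be the mean vector of a Pitman–Yor process on $\mathbb R^d$ with parameters $(\alpha,\theta)$ and a symmetric base measure $H$, and let $G_q$ be an independent Gamma variable of shape $q$. A theorem of Wolfe implies that $G_qM$ is unimodal when $q\le\theta$, but says nothing about larger $q$ or about $M$ itself. We determine the exact range. The vector $G_qM$ is unimodal for every symmetric $H$ if and only if $\alpha+\theta\ge\min(d+1,q-1)$, and $M$ is unimodal for every symmetric $H$ if and only if $\alpha+\theta\ge d+1$. Outside these ranges even Anderson's inequality for balls fails, and just below the second threshold $M$ can have arbitrarily many modes. For $\alpha>0$ we also show that symmetry cannot be dropped, already on the line.

**1. Introduction.** Let $0\le\alpha<1$ and $\theta>-\alpha$. Take independent variables $V_k$ with laws $\mathrm{Beta}(1-\alpha,\theta+k\alpha)$, and put $P_k=V_k\prod_{j<k}(1-V_j)$. If $X_1,X_2,\ldots$ is an independent i.i.d. sequence with law $H$ on $\mathbb R^d$, then $\sum_kP_k\delta_{X_k}$ is the Pitman–Yor process with base measure $H$ [Pitman and Yor (1997)]. The case $\alpha=0$ is the Dirichlet process of total mass $\theta$. The mean of the process is

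$$M_{\alpha,\theta}(H)=\sum_{k\ge1}P_kX_k. \tag{1}$$

We call $H$ *admissible* if this series converges absolutely almost surely. For $\alpha>0$ it suffices that $\int|x|^\alpha H(dx)<\infty$. Any $d$ linear functionals of a Pitman–Yor process on a general space form a vector of type (1). Throughout, $G_q$ is a Gamma variable of shape $q$ and scale 1, independent of everything else, and $G_\infty=1$. For $\alpha=0$ and finite $q$, the vectors $G_qM_{0,\theta}(H)$ are the linear functionals of the Beta-Gamma processes of James (2005).

Much is known about transforms and integral formulae for these laws. The theory begins with Lamperti (1958) and Cifarelli and Regazzini (1990), and is developed in Diaconis and Kemperman (1996), Regazzini, Guglielmi and Di Nunno (2002), James, Lijoi and Prünster (2008) and Dolera and Favaro (2026). Pitman (2018) gives a survey. Qualitative results valid for general $H$ include the convex ordering of Letac and Piccioni (2018) and the closure under convolution of Mergny (2026). These works do not tell us when the prior induced on a mean vector has a single peak.

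The standard notion of a single peak for symmetric laws is the following [Dharmadhikari and Jogdeo (1976), Kanter (1977)]. A law on $\mathbb R^d$ is *symmetric unimodal* if it lies in the weakly closed convex hull of the uniform laws on origin-symmetric convex bodies. If $Z$ has such a law, it satisfies the inequality of Anderson (1955),

$$\mathbb P(Z\in D+y)\le\mathbb P(Z\in D), \tag{2}$$

for all $y$ and all closed symmetric convex sets $D$. Kanter proved that symmetric stable laws are symmetric unimodal, and Wolfe (1978) extended this to symmetric self-decomposable laws. For $\theta>0$ the vector $G_\theta M_{\alpha,\theta}(H)$ is self-decomposable, so Wolfe's theorem covers $G_qM_{\alpha,\theta}(H)$ for symmetric $H$ and $q\le\theta$. It gives no information on the mean, which need not even be infinitely divisible. The problem we solve is to find all $(d,\alpha,\theta,q)$, with $q=\infty$ allowed, for which symmetry of $H$ forces unimodality. The answer is

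$$\alpha+\theta\ \ge\ \min(d+1,\,q-1). \tag{3}$$

We know of no earlier result that gives either threshold in (3). We do not solve the corresponding problem for nonsymmetric $H$, but we show that its answer is different.

1.1. *Preliminaries and outline.* Write $\kappa=\alpha+\theta$, so that $\kappa>0$. We use four known facts.

First, the weights $(P_k)$ are in size-biased order [Perman, Pitman and Yor (1992)]. Separating the first of them gives

$$M_{\alpha,\theta}(H)\overset d=(1-T)X+TM'. \tag{4}$$

Here $T\sim\mathrm{Beta}(\kappa,1-\alpha)$, $X\sim H$ and $M'\overset d=M_{\alpha,\kappa}(H)$ are independent.

Second, for $\alpha,\theta>0$ the weights with parameters $(\alpha,\theta)$ are obtained, up to order, by splitting each weight with parameters $(0,\theta)$ according to an independent sequence with parameters $(\alpha,0)$ [Pitman and Yor (1997), Proposition 22]. Hence

$$M_{\alpha,\theta}(H)\overset d=M_{0,\theta}(L),\qquad L=\text{the law of }M_{\alpha,0}(H). \tag{5}$$

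If $H$ is symmetric, or has compact support, then so does $L$. If $H$ is admissible on the left, then $L$ is admissible on the right.

Third, the identity of Cifarelli and Regazzini (1990) states that, for compactly supported $L$ on the line,

$$\mathbb E\,e^{-zG_\theta M_{0,\theta}(L)}=\exp\Big\{-\theta\int\log(1+zx)\,L(dx)\Big\} \tag{6}$$

whenever $\operatorname{Re}(1+zx)>0$ on the support of $L$.

Fourth, for $\alpha,\theta>0$ and compactly supported $H$ on the line,

$$\mathbb E\,(z-M_{\alpha,\theta}(H))^{-\theta}=\Big(\int(z-x)^\alpha H(dx)\Big)^{-\theta/\alpha} \tag{7}$$

[Vershik, Yor and Tsilevich (2004)]. This holds for real $z$ to the right of the support and, with principal branches, for $\operatorname{Im}z>0$.

Symmetric unimodality is preserved by mixtures, by weak limits and by multiplication with an independent scalar. Every law with an even log-concave density is symmetric unimodal, as one sees from its level sets. By Prékopa (1973), so is every linear image of such a law.

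Section 2 starts with two representations, one for each term of the minimum in (3), and a limit formula that supplies the counterexamples. These lead to Theorems 2.1 and 2.2. Section 2.1 treats nonsymmetric base measures on the line.

**2. Mixture representations and the unimodality threshold.** In the first two propositions $H$ is symmetric and has compact support, and $M'$ is as in (4). We write $N$ for a standard Gaussian vector in $\mathbb R^d$ and $\varepsilon$ for a uniform random sign. Variables that appear together in a formula are independent unless a joint law is specified. For $\kappa\ge d+1$, let $B$ have density proportional to

$$(1-|b|^2)^\gamma\quad\text{on }\{|b|<1\},\qquad\gamma=(\kappa-d-1)/2\ge0.$$

PROPOSITION 2.1. *There is a bounded random positive semidefinite matrix $\Sigma$ such that*

$$G_\kappa M'\overset d=(2G_{\kappa/2})^{1/2}\,\Sigma^{1/2}N. \tag{8}$$

*If $\kappa\ge d+1$, then also $M'\overset d=\Sigma^{1/2}B$.*

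PROOF. By (5), $M'\overset d=M_{0,\kappa}(L)$ with $L$ symmetric and of compact support. (For $\alpha=0$ take $L=H$.) Let $\Sigma$ be the mean of a Dirichlet process of mass $\kappa/2$ whose base measure is the image of $L$ under $x\mapsto xx^{\mathsf T}$. Using (6), the symmetry of $L$, and (6) again, we get

$$\mathbb E\,e^{i\langle\xi,G_\kappa M'\rangle}=\exp\Big\{-\frac\kappa2\int\log(1+\langle\xi,x\rangle^2)\,L(dx)\Big\}=\mathbb E\,e^{-G_{\kappa/2}\,\xi^{\mathsf T}\Sigma\xi}.$$

This is (8).

Now let $\kappa\ge d+1$. The pair $(G_\kappa,G_\kappa B)$ has density proportional to $e^{-t}(t^2-|w|^2)^\gamma$ on the cone $\{t>|w|\}$. The measure $(t^2-|w|^2)^\gamma\,dt\,dw$ is Lorentz invariant and homogeneous of degree $\kappa$. For $|\eta|<1$, a Lorentz transformation carries the form $t-\langle\eta,w\rangle$ to $(1-|\eta|^2)^{1/2}t$. Therefore

$$\mathbb E\,e^{\langle\eta,G_\kappa B\rangle}=(1-|\eta|^2)^{-\kappa/2},$$

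which says that $G_\kappa B\overset d=(2G_{\kappa/2})^{1/2}N$. By (8), $G_\kappa M'\overset d=G_\kappa\Sigma^{1/2}B$. The bounded vectors $M'$ and $\Sigma^{1/2}B$ thus have the same moments, and hence the same law. $\square$

REMARK 2.1. The integral over the cone is that of Riesz (1949). Laws of the type of $B$ appear as Dirichlet averages in Diaconis and Kemperman (1996) and Letac and Piccioni (2014). Gaussian scale mixtures of Dirichlet means appear in Hjort and Ongaro (2005).

The next result raises the Gamma shape to $\kappa+1$. Its proof combines the one-step decomposition (4) with the Gamma integral for a negative power, a device used by James (2005) to change the order in (6).

PROPOSITION 2.2. *There is a pair $(S,W)$ of positive variables, whose joint density is nonincreasing in its first argument, such that*

$$G_{\kappa+1}M_{\alpha,\theta}(H)\overset d=\varepsilon SX+(2W)^{1/2}\,\Sigma^{1/2}N. \tag{9}$$

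PROOF. The pair $G_{\kappa+1}\cdot(1-T,T)$ has density proportional to

$$s^{-\alpha}t^{\kappa-1}(s+t)^\alpha e^{-(s+t)},\qquad s,t>0. \tag{10}$$

Let $\psi\ge0$ be bounded and measurable, and let $c>0$. Dividing both sides of (8) by $c$ gives

$$
\begin{aligned}
&\iint s^{-\alpha}t^{\kappa-1}e^{-c(s+t)}\,\mathbb E\,\psi(s,tM')\,ds\,dt\\
&\qquad=\frac{\Gamma(\kappa)}{\Gamma(\kappa/2)}\iint s^{-\alpha}w^{\kappa/2-1}e^{-cs-c^2w}\,\mathbb E\,\psi\big(s,(2w)^{1/2}\Sigma^{1/2}N\big)\,ds\,dw.
\end{aligned}
$$

Apply $-d/dc$, put $c=1+u$, and integrate against $u^{-\alpha}\,du$ over $(0,\infty)$. Since

$$\int_0^\infty u^{-\alpha}\,re^{-(1+u)r}\,du=\Gamma(1-\alpha)\,r^\alpha e^{-r},$$

the weight on the left becomes a constant multiple of (10). By (4) and the symmetry of $X$, formula (9) holds when $(S,W)$ has density proportional to

$$s^{-\alpha}w^{\kappa/2-1}e^{-s-w}J(s+2w,w),\qquad J(a,w)=\int_0^\infty u^{-\alpha}(a+2wu)e^{-au-wu^2}\,du.$$

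If $\alpha=0$, then $J=1$ and we are done. If $\alpha>0$, integration by parts and the substitution $v=au$ give

$$a^{-\alpha}J(a,w)=\alpha\int_0^\infty\big(1-e^{-v-wv^2/a^2}\big)v^{-\alpha-1}\,dv,$$

which is nonincreasing in $a$. With $a=s+2w$, the remaining factor $s^{-\alpha}a^\alpha e^{-s}=(1+2w/s)^\alpha e^{-s}$ is nonincreasing in $s$. $\square$

For the converse we mix a few atoms with a very wide Cauchy law. Let $C$ be a standard Cauchy vector in $\mathbb R^d$, so that $sC$ has density

$$p_s(y)=c_d\,s\,(s^2+|y|^2)^{-(d+1)/2}.$$

Fix $\alpha>0$ and distinct points $v_1,\ldots,v_n$ forming a symmetric set. For $\lambda>0$ define the symmetric admissible law

$$H_\lambda(dx)=\frac12\,p_\lambda(x)\,dx+\frac1{2n}\sum_{j=1}^n\delta_{v_j}(dx).$$

In the series (1), let $R$ be the total weight of the terms drawn from the Cauchy component, and let $Y$ be the sum of the other terms. The law of $(R,Y)$ does not depend on $\lambda$, and $|Y|\le\max_j|v_j|$. A convex combination of independent copies of $C$ has the law of $C$, a fact applied to Dirichlet means by Yamato (1984). Consequently

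$$M_{\alpha,\theta}(H_\lambda)\overset d=\lambda RC+Y, \tag{11}$$

with $C$ independent of $(R,Y)$.

PROPOSITION 2.3. *We have $\mathbb ER^{-\beta}<\infty$ for all $\beta<\kappa$. Moreover, there is a constant $c>0$ with the following property. Let $F$ be a continuous map from $(0,\infty)\times\{|y|\le\max_j|v_j|\}$ to a Banach space. Suppose that $\|F(s,y)\|$ is at most a constant multiple of $\min(s^{-a},s^{-b})$, where $0\le a<\kappa<b$. Then*

$$\lim_{\lambda\to\infty}\lambda^\kappa\,\mathbb E\,F(\lambda R,Y)=c\sum_{j=1}^n\int_0^\infty F(s,v_j)\,s^{\kappa-1}\,ds. \tag{12}$$

PROOF. Let $(R',Y')$ be the analogue of $(R,Y)$ for the parameters $(\alpha,\kappa)$. By (7), for $z>0$,

$$\mathbb E(z+R')^{-\kappa}=\big[\tfrac12z^\alpha+\tfrac12(z+1)^\alpha\big]^{-\kappa/\alpha}.$$

Letting $z\downarrow0$ gives $\mathbb E(R')^{-\kappa}=2^{\kappa/\alpha}$.

The first term of (1) is a size-biased pick. Given $(R,Y)$, it therefore comes from the atomic component with probability $1-R$. For measurable $\Phi\ge0$ it follows that

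$$\mathbb E[(1-R)\Phi(R,Y)]=\frac1{2n}\sum_{j=1}^n\mathbb E\,\Phi\big(TR',(1-T)v_j+TY'\big). \tag{13}$$

Taking $\Phi(r,y)=r^{-\beta}$ proves the first assertion, because $\mathbb ET^{-\beta}<\infty$ for $\beta<\kappa$.

We may decrease $b$ so that $b<\kappa+1$. Then $\mathbb E[R\,\|F(\lambda R,Y)\|]$ is bounded by a multiple of $\lambda^{-b}\,\mathbb ER^{1-b}=o(\lambda^{-\kappa})$. So we may insert the factor $1-R$ on the left of (12) and use (13).

Condition on $(R',Y')$, put $\Lambda=\lambda R'$, and consider

$$\Lambda^\kappa\,\mathbb E_T\,F\big(\Lambda T,(1-T)v_j+TY'\big). \tag{14}$$

The density of $T$ is $c_0t^{\kappa-1}(1-t)^{-\alpha}$. The contribution of $\{T>1/2\}$ to (14) is $O(\min(\Lambda^{\kappa-a},\Lambda^{\kappa-b}))$, which is bounded and tends to zero. On $\{T\le1/2\}$ substitute $s=\Lambda t$. The integrand is dominated by a multiple of $\min(s^{-a},s^{-b})s^{\kappa-1}$, which is integrable. Thus (14) is uniformly bounded and tends to $c_0\int_0^\infty F(s,v_j)s^{\kappa-1}\,ds$. Multiply by $(R')^{-\kappa}$ and take expectations. Dominated convergence gives (12) with $c=2^{\kappa/\alpha}c_0/(2n)$. $\square$

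We can now prove the main result.

THEOREM 2.1. *Let $d\ge1$, $0\le\alpha<1$, $\theta>-\alpha$ and $0<q\le\infty$. The following are equivalent.*

(i) *$\alpha+\theta\ge\min(d+1,q-1)$.*

(ii) *For every symmetric admissible $H$ on $\mathbb R^d$, the law of $G_qM_{\alpha,\theta}(H)$ is symmetric unimodal.*

(iii) *For every symmetric admissible $H$ on $\mathbb R^d$, the vector $Z=G_qM_{\alpha,\theta}(H)$ satisfies* (2) *for all $y$ and all closed balls $D$ centered at the origin.*

PROOF. (i) $\Rightarrow$ (ii). If each $X_k$ is replaced by $X_k\mathbf 1\{|X_k|\le n\}$, the resulting means converge almost surely to (1) as $n\to\infty$. So we may assume that $H$ has compact support.

Suppose that $\kappa\ge d+1$. It suffices to treat $q=\infty$. By (4) and Proposition 2.1,

$$M_{\alpha,\theta}(H)\overset d=\varepsilon(1-T)X+\Sigma^{1/2}\,TB.$$

Given $(X,\Sigma)$, this is a linear image of $(\varepsilon(1-T),TB)$. Since $\kappa-1-d=2\gamma$, that pair has density proportional to

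$$|s|^{-\alpha}\big((1-|s|)^2-|w|^2\big)^\gamma\quad\text{on }\{|s|+|w|<1\}. \tag{15}$$

The function $(t^2-|w|^2)^{1/2}$ is concave on $\{t\ge|w|\}$ and increasing in $t$. As $1-|s|$ is concave and $\gamma\ge0$, the second factor in (15) is even and log-concave. For $0<|s|<1$ the first factor equals

$$1+\int_0^1\alpha a^{-\alpha-1}\mathbf 1\{|s|<a\}\,da.$$

Hence (15) is a mixture of even log-concave densities, and (ii) follows.

Suppose instead that $q\le\kappa+1$. For $q<\kappa+1$, $G_q$ is distributed as $G_{\kappa+1}$ times an independent Beta variable. It therefore suffices to treat $q=\kappa+1$. By Proposition 2.2, the conditional law of $\varepsilon S$ given $W$ is a mixture of uniform laws on symmetric intervals. Given such an interval and $(W,X,\Sigma)$, the right side of (9) is a linear image of a vector with an even log-concave density. Again (ii) follows.

(ii) $\Rightarrow$ (iii). This is Anderson's inequality.

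(iii) $\Rightarrow$ (i). Assume (iii), and suppose that $\kappa<d+1$ and $q>\kappa+1$. We first make two reductions.

If $\alpha=0$, then (5) shows that (iii) also holds for $(\alpha',\theta)$ with any $\alpha'\in(0,1)$. Both strict inequalities persist for small $\alpha'$. So we may assume that $\alpha>0$.

Also, (iii) passes to lower dimensions, by taking $H$ on a subspace. Replacing $d$ by $\max(1,\lfloor\kappa\rfloor)$, we may assume that

$$\nu:=\kappa-d\in(-1,1).$$

Let $e$ be a unit vector and use $H_\lambda$ with the two atoms $\pm e$. For a centered ball $D$ and a point $y$, put

$$\varphi=\mathbf 1_D-\mathbf 1_{D+y},\qquad F(s,z)=\mathbb E\,\varphi\big(G_q(sC+z)\big)=\mathbb E\,(p_{sG_q}*\varphi)(G_qz).$$

By (iii) and (11), $\mathbb E\,F(\lambda R,Y)\ge0$ for every $\lambda$. Because $\int\varphi=0$ and $\sup|\nabla p_s|$ is a multiple of $s^{-d-1}$, we have $\sup|p_s*\varphi|=O(\min(1,s^{-d-1}))$. Hence $F$ satisfies the hypothesis of Proposition 2.3 with $a=0$ and any $b$ such that $\kappa<b<\min(d+1,q)$. We conclude that

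$$\int_0^\infty[F(s,e)+F(s,-e)]\,s^{\kappa-1}\,ds\ge0. \tag{16}$$

Put $k(\rho)=(1-\rho^\nu)/\nu$, read as $-\log\rho$ when $\nu=0$. There is a constant $c_1>0$ such that

$$\int_0^\infty[p_s(x)-p_s(e)]\,s^{\kappa-1}\,ds=c_1k(|x|),\qquad x\ne0. \tag{17}$$

Indeed, the left side is radial and vanishes at $|x|=1$, and its radial derivative is negative and homogeneous of degree $\nu-1$. For fixed $x$ the integrand has constant sign. Moreover $k(|x|)$ is locally integrable, $\int\varphi=0$, and $\mathbb EG_q^{-\kappa}<\infty$. By Fubini's theorem, (16) therefore says that $\int\varphi K\ge0$, where

$$K(x)=\mathbb E\big[G_q^{-\kappa}\{k(|x-G_qe|)+k(|x+G_qe|)\}\big].$$

We shall see that $K$ is continuous with values in $(-\infty,\infty]$ and is finite at 0. Shrinking $D$ then yields

$$K(y)\le K(0)\quad\text{for all }y. \tag{18}$$

If $q=\infty$, continuity is clear and $K(0)=0$. But $K(e)=(2-2^\nu)/\nu>0$ when $0<\nu<1$, and $K(e)=\infty$ when $\nu\le0$. This contradicts (18).

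Let $q<\infty$ and $t_0=q-\kappa-1>0$. Up to a positive factor,

$$K(x)=\int_{\mathbb R}\omega(t)\,k(|x-te|)\,dt,\qquad\omega(t)=|t|^{t_0}e^{-|t|}.$$

After shifting $t$ by $\langle x,e\rangle$, dominated convergence shows that $K$ is finite and continuous. Here we use $\nu>-1$. For $u>0$,

$$K(ue)-K(0)=\int_0^\infty\omega(t)\Delta_u(t)\,dt,\qquad\Delta_u(t)=k(|t-u|)+k(t+u)-2k(t).$$

From $k'(\rho)=-\rho^{\nu-1}$ we obtain three properties of $\Delta_u$.

1. It is increasing on $(0,u)$, by differentiation, and positive on $(u,\infty)$, by strict convexity of $k$.
2. Its integral over $(0,\infty)$ is zero, because $\int_0^r\Delta_u=\int_r^{r+u}k-\int_{r-u}^rk\to0$ as $r\to\infty$.
3. For $t\ge2u$ it lies between two positive constant multiples of $u^2t^{\nu-2}$.

By the first two properties, $\Delta_u$ changes sign exactly once, from negative to positive, at some $t_u\le u$, and

$$K(ue)-K(0)=\int_0^\infty[\omega(t)-\omega(t_u)]\,\Delta_u(t)\,dt.$$

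Let $u\downarrow0$. Since $\omega$ increases on $(0,t_0)$, the integrand is nonnegative there. The interval $(t_0/2,t_0)$ contributes at least a positive constant times $u^2$. The interval $(t_0,\infty)$ contributes at least $-\omega(t_u)\,O(u^2)=-o(u^2)$. So $K(ue)>K(0)$ for small $u$, which again contradicts (18). $\square$

REMARK 2.2. The Cauchy tails are only a convenience. Rounding the $X_k$ toward zero on finer and larger finite grids approximates (1) almost surely. Since symmetric unimodality is weakly closed, whenever (i) fails, (ii) fails for some finitely supported $H$.

The cases $q=\infty$ and $\alpha=0$ of the theorem give the following.

COROLLARY 2.1. *The Pitman–Yor mean in $\mathbb R^d$ is symmetric unimodal for every symmetric admissible base measure if and only if $\alpha+\theta\ge d+1$. For the Dirichlet process the condition is $\theta\ge d+1$. The Beta-Gamma functionals $G_qM_{0,\theta}(H)$ are symmetric unimodal for all $d$ and all symmetric admissible $H$ if and only if $q\le\theta+1$.*

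Just below the threshold there is no bound on the number of peaks.

THEOREM 2.2. *Let $d<\alpha+\theta<d+1$. For every $n$ there is a symmetric admissible $H$ on $\mathbb R^d$ such that $M_{\alpha,\theta}(H)$ has a bounded continuous density with the following property. There are $n$ disjoint closed balls, on each of which the value at the center exceeds every value on the boundary. In particular, the density has at least $n$ separated local maxima.*

PROOF. By (5), with a small positive first parameter in place of 0, we may assume that $\alpha>0$. Take $H_\lambda$ with $n$ atoms. By (11), the mean has density

$$f_\lambda(y)=\mathbb E\,p_{\lambda R}(y-Y).$$

It is bounded and continuous because $\mathbb ER^{-d}<\infty$.

Fix a closed ball $Q$ containing all the $v_j$ in its interior. Apply Proposition 2.3 in the space of continuous functions on $Q$, with

$$F(s,z)=p_s(\,\cdot-z)-p_s(0),\qquad a=d,\quad b=d+1.$$

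Put $\nu=\kappa-d\in(0,1)$. Evaluating the integrals in (12) by scaling, we obtain a constant $c_2>0$ such that

$$\lambda^\kappa\big[f_\lambda(y)-\mathbb E\,p_{\lambda R}(0)\big]\longrightarrow-c_2\sum_{j=1}^n|y-v_j|^\nu$$

uniformly on $Q$. As $\nu<1$, the limit has a strict local maximum at each $v_j$. Choose small disjoint balls around these points and take $\lambda$ large. $\square$

2.1. *Base measures without symmetry.* On the line, every self-decomposable law is unimodal, symmetric or not [Yamazato (1978)]. One might therefore expect the threshold $\alpha+\theta=2$ to hold for arbitrary $H$. We show that this is false whenever $\alpha>0$. In this subsection unimodality has its usual meaning, with an arbitrary mode. This property is also preserved by weak limits.

Let $\alpha>0$, and let $H$ be finitely supported and nondegenerate. The function

$$A(z)=\int(z-x)^\alpha H(dx)$$

is continuous and has no zeros in the closed upper half-plane. By (7) and Stieltjes inversion, $M_{\alpha,2}(H)$ has a continuously differentiable density $h$, with

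$$h'(s)=\frac1\pi\operatorname{Im}A(s)^{-2/\alpha},\qquad A(s)=\int(s-x)_+^\alpha H(dx)+e^{i\pi\alpha}\int(x-s)_+^\alpha H(dx). \tag{19}$$

This is a case of the density formulae of James, Lijoi and Prünster (2008). Let $m$ be the point at which the two integrals in (19) are equal, so that $\arg A(m)=\pi\alpha/2$. In the interior of the convex hull of the support, $h'>0$ to the left of $m$ and $h'<0$ to the right. Thus $M_{\alpha,2}(H)$ is unimodal. Letting $\alpha\downarrow0$ shows the same for $M_{0,2}(H)$, so for the Dirichlet process no symmetry is needed at the critical value.

PROPOSITION 2.4. *For every $\alpha\in(0,1)$ there is a law $H$ on three real points such that $M_{\alpha,\theta}(H)$ fails to be unimodal for all $\theta$ in a neighborhood of $2-\alpha$.*

PROOF. The law of the mean is weakly continuous in $\theta$, so it suffices to take $\theta=2-\alpha$. Then $M'$ in (4) has the density $h$ above. The mean has density $f=\sum_xH\{x\}g_x$, where

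$$g_x(y)=c_0\int_0^1(1-t)^{-\alpha}\,h\big(x+(y-x)/t\big)\,dt.$$

For $y\ne x$ the function $g_x$ is continuously differentiable. Differentiating and substituting $s=x+(y-x)/t$ gives

$$g_x'(y)=c_0\int_{(s-y)(y-x)>0}|s-x|^{\alpha-1}|s-y|^{-\alpha}h'(s)\,ds. \tag{20}$$

Start with $H_0=p\delta_0+(1-p)\delta_1$, where $1/2<p<1$. Then $pm^\alpha=(1-p)(1-m)^\alpha$, so $m<1/2$. We claim that $f'(m)<0$. In (20) put

$$s=\frac{mu}{mu+1-m},\qquad0<u<\infty.$$

By (19), $h'(s)$ is a positive constant times $(mu+1-m)^2\eta(u)$, where

$$\eta(u)=\operatorname{Im}(u^\alpha+e^{i\pi\alpha})^{-2/\alpha}.$$

Hence $f'(m)$ is a positive constant times

$$\int_1^\infty u^{\alpha-1}(u-1)^{-\alpha}\,\frac{mu+1-m}{m}\,\eta(u)\,du+\int_0^1(1-u)^{-\alpha}\,\frac{mu+1-m}{1-m}\,\eta(u)\,du.$$

We have $\eta(1/u)=-u^2\eta(u)$, and $\eta(u)<0$ for $u>1$. Replacing $u$ by $1/u$ in the second integral turns the sum into

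$$\Big(\frac{1-m}m-\frac m{1-m}\Big)\int_1^\infty u^{\alpha-1}(u-1)^{-\alpha}\eta(u)\,du<0.$$

This proves the claim.

By continuity we can choose $0<y_0<v<m$ with $f'(y_0)<0$. Note that $h'(v)>0$. Now let $H=(1-\epsilon)H_0+\epsilon\delta_v$. By (19), the corresponding $h'$ converges uniformly to that of $H_0$ as $\epsilon\downarrow0$. By (20),  $f'(y_0)<0$ and $h'(v)>0$ remain true for small $\epsilon$. Fix such an $\epsilon$.

As $y\downarrow v$, the derivatives $g_0'(y)$ and $g_1'(y)$ stay bounded. On the other hand $g_v'(y)\to+\infty$, by (20), Fatou's lemma and the divergence of $\int_v(s-v)^{-1}ds$ at $v$. So $f'(y_0)<0<f'(y_1)$ for some $y_1>y_0$, and $f$ is not unimodal. $\square$

REMARK 2.3. We have not found the exact range of $\theta$ for arbitrary $H$, either on the line with $\alpha>0$ or in dimension $d\ge2$. For $\alpha>0$ on the line, $\theta=2$ belongs to this range and $\theta=2-\alpha$ does not.
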